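# Degree rigidity of cusp-decomposable manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen Phan proved that a homotopy equivalence between cusp-decomposable manifolds of dimension $n\ge3$ is homotopic to a diffeomorphism. We replace the homotopy hypothesis by a numerical one. Every map $f\colon M\to N$ between oriented manifolds in this class satisfies $V(M)\ge|\deg f|\,V(N)$, where $V$ is the total normalized volume of the pieces. Equality holds exactly when $f$ is homotopic to a smooth covering. We also extend Soma's rigidity theorem for Haken 3-manifolds to all dimensions and all rank one geometries, and we show that $V$ is the $n$-th power of the minimal volume entropy.

## 1. Introduction

### Conventions

Throughout, $n\ge3$, and $M,N$ are closed connected smooth $n$-manifolds. A *cusped manifold* is a complete, noncompact, finite-volume, negatively curved locally symmetric $n$-manifold. **We scale its metric so that its universal cover has volume entropy 1.** If $g_0$ is the scaling with maximal curvature $-1$, then
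$$\operatorname{Vol}=h^n\operatorname{Vol}_{g_0},\qquad h=n+\dim_{\mathbb R}\mathbb K-2,$$
where $\mathbb K$ is the division algebra defining the geometry.

For a finite disjoint union $X$ of cusped manifolds, $X^\circ$ denotes the compact manifold obtained by truncating the cusps along horospheres. Its components are called *pieces*. We write $X^R$ for the truncation that is deeper by $R$.

Each horosphere carries a simply transitive nilpotent group of unipotent isometries. A diffeomorphism of horospheres is *affine* if it conjugates these groups. Restrictions of isometries of symmetric spaces are affine, as are geodesic projections between concentric horospheres.

The manifold $M$ is *cusp-decomposable* if it is obtained from some $X^\circ$ by gluing the boundary components in pairs by affine diffeomorphisms. We insert a collar $S\times[0,1]$ at each gluing, so that $X^\circ\subset M$, and put
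$$V(M)=\operatorname{Vol}(X).$$
Such a manifold is aspherical, and its pieces are $\pi_1$-injective.

### Previous results

Nguyen Phan [NP1, Theorem 1] proved that every isomorphism between fundamental groups of cusp-decomposable manifolds is induced by a diffeomorphism. Smooth rigidity was later extended to pieces of $\mathbb Q$-rank one in [NP2]. Frigerio, Lafont and Sisto [FLS] proved it for graph manifolds whose pieces are products of real hyperbolic manifolds with tori. These theorems all assume an isomorphism of fundamental groups.

For maps of arbitrary degree, the strongest volume rigidity results I know are of two kinds.

* **Locally symmetric targets.** Maps of maximal degree are homotopic to coverings, by Gromov and Thurston [T], Besson, Courtois and Gallot [BCG], and, in finite volume, [BCS, St]. There are versions for representations of hyperbolic lattices [FK, BBI].
* **Dimension three.** Soma [So] proved that a map of nonzero degree between Haken manifolds with $\|M\|=|\deg f|\,\|N\|$ can be homotoped to a covering on the hyperbolic pieces. Here $\|\cdot\|$ is simplicial volume. Derbez [D] added a criterion for the Seifert pieces.

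Souto [Sou] and Pieroni [P] computed the minimal volume entropy of 3-manifolds. Connell and Suárez-Serrato [CS] estimated the minimal volume of higher graph manifolds, and computed it when the pure pieces are real hyperbolic.

### New results

**Theorem A.** *Let $M,N$ be oriented cusp-decomposable $n$-manifolds. Every continuous map $f\colon M\to N$ satisfies*
$$V(M)\ge|\deg f|\,V(N),$$
*with equality if and only if $f$ is homotopic to a smooth covering map.*

*The same holds for nonorientable $M,N$ if $f^*w_1(N)=w_1(M)$, where $\deg f$ is the degree of a lift to the orientation covers.*

This contains [NP1, Theorem 1]. Indeed, applying the inequality to a homotopy equivalence and its inverse gives equality, and a smooth covering of degree one is a diffeomorphism. The smooth conclusion requires a restriction on the gluing maps, by the examples of Aravinda and Farrell recalled in [NP1].

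The main step applies to a much larger class of manifolds.

**Theorem B.** *Let $M,N$ be oriented. Let $X^\circ\subset M$ and $Y^\circ\subset N$ be nonempty smoothly embedded disjoint unions of pieces. Assume that*

1. *each component of $Y^\circ$ is $\pi_1$-injective in $N$;*
2. *$W=M\setminus\operatorname{int}X^\circ$ has relative simplicial volume $\|W,\partial W\|=0$.*

*Then every map $f\colon M\to N$ satisfies $\operatorname{Vol}(X)\ge|\deg f|\operatorname{Vol}(Y)$. If $N$ is aspherical, equality holds if and only if $f$ is homotopic to a map that restricts to a $|\deg f|$-sheeted covering $X^\circ\to Y^\circ$.*

For example, Theorem B applies to the purely hyperbolic pieces of the closed extended graph manifolds of [FLS]. The other pieces have self-maps of degree greater than one, so condition 2 follows from additivity of simplicial volume along $\pi_1$-injective tori [G, B+]. For fibred pieces and pieces of higher rank, our results do not replace the isomorphism theorems of [FLS, NP2].

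Write $\operatorname{ent}(g)$ for the volume entropy of a metric $g$.

**Theorem C.** *Let $N$ be oriented and let $Y^\circ\subset N$ satisfy condition 1. For every oriented Riemannian $(M,g)$ and every $f\colon M\to N$,*
$$\operatorname{ent}(g)^n\operatorname{Vol}(M,g)\ge|\deg f|\operatorname{Vol}(Y).$$
*For every cusp-decomposable $N$, we have $\inf_g\operatorname{ent}(g)^n\operatorname{Vol}(N,g)=V(N)$.*

To my knowledge, the equality cases of Theorems A and B are new in every dimension $n\ge4$, even for real hyperbolic pieces. When all pieces have the same geometry, the inequality in Theorem A can also be obtained from simplicial volume. In Theorem C, I claim novelty only outside the real hyperbolic case.

**Corollary D.** *All manifolds below are oriented and cusp-decomposable, of dimension $n$.*

*(a) Suppose $n$ is even and all pieces of $M$ and $N$ have the same geometry. A map $f\colon M\to N$ is homotopic to a smooth covering if and only if $\chi(M)=|\deg f|\,\chi(N)$.*

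*(b) Suppose $n\ge4$. If $M_0\to M_1\to\dots\to M_k$ are maps of nonzero degree, none homotopic to a diffeomorphism, then $k$ is bounded in terms of $n$ and $V(M_0)$.*

*Proof.* (a) The cusp sections have Euler characteristic zero. By Gauss–Bonnet, $\chi=cV$, where $c\ne0$ depends only on the geometry.

(b) By Theorem A, $V$ strictly decreases along the chain. By Wang's finiteness theorem [W], only finitely many volumes of cusped $n$-manifolds lie below a given bound. The same is therefore true of the values of $V$. ∎

### Method

We use the barycenter method [DE, BCG], with estimates in the spirit of spherical volume [BCG, Son]. The difficulty is that $N$ generally has no nonpositively curved metric, and a piece of $M$ might wrap through many pieces of $N$.

We therefore work with measures on the set of walls of $\widetilde N$. Such a measure projects to the ideal boundary of each lifted piece. At most one of these projections has a barycenter, so the sharp estimates for the different pieces combine without loss. In the equality case, the same uniqueness forces each piece of $M$ into a single piece of $N$.

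## 2. Barycenters

Let $\mathbb H$ be the universal cover of a cusped manifold. For $\eta\in\partial\mathbb H$, let $b_\eta$ be the Busemann function vanishing at a base point $o$. For a probability measure $\lambda$ on $\partial\mathbb H$, define symmetric endomorphisms of $T_y\mathbb H$ by
$$H=\int\nabla b_\eta\otimes\nabla b_\eta\,d\lambda(\eta),\qquad K=\int\operatorname{Hess}b_\eta\,d\lambda(\eta).$$
Our normalization gives
$$\operatorname{tr}H=\operatorname{tr}K=1,\qquad K\ge(\mathrm{Id}-H)/h.\tag{1}$$
We use the inequality
$$(\det H)^{1/2}\le n^{n/2}\det K.\tag{2}$$
It is proved in [BCG, Appendix B], and in [R, §4.2] for the Cayley plane. It suffices to know (2) for measures in the Lebesgue class, since these are weakly dense and both sides are weakly continuous.

Call $\lambda$ *balanced* if all its atoms have mass less than $1/2$. The next lemma is standard.

**Lemma 1.** *If $\lambda$ is balanced, then $K>0$, and $\int\nabla b_\eta\,d\lambda$ vanishes at exactly one point $\operatorname{bar}\lambda\in\mathbb H$. The balanced measures form a weakly open set on which $\operatorname{bar}$ is continuous.*

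*Proof.* The kernel of $\operatorname{Hess}b_\eta$ is $\mathbb R\nabla b_\eta$, and $\lambda$ is not carried by two points. Hence $K>0$. The strictly convex function $\int b_\eta\,d\lambda$ has asymptotic slope $1-2\lambda(\{\xi\})>0$ along the ray from $o$ to $\xi$. It is therefore proper and has a unique minimum.

Having an atom of mass at least $1/2$ is a weakly closed condition, because $\partial\mathbb H$ is compact. Weak convergence of measures gives locally uniform convergence of these convex functions, and hence convergence of their minimum points. ∎

Let $\Pi\subset\partial\mathbb H$ be the countable dense set of parabolic points of the lattice. Topologize $\widehat{\mathbb H}=\mathbb H\cup\Pi$ by taking the sets $\{\xi\}\cup(\text{open horoball at }\xi)$ as basic neighborhoods of $\xi\in\Pi$.

Suppose $\lambda$ is a probability measure on $\Pi$ that charges every point. If it is not balanced, there is exactly one $\xi$ with $\lambda(\xi)\ge1/2$. In that case set $\operatorname{bar}\lambda=\xi$.

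**Lemma 2.** *On these measures, with the $\ell^1$ topology, $\operatorname{bar}$ is a continuous map to $\widehat{\mathbb H}$. The space $\widehat{\mathbb H}$ is contractible.*

*Proof.* Let $\lambda_k\to\lambda$. The only case needing proof is that in which $\lambda(\xi)=1/2$. All other atoms of $\lambda$ are then bounded away from $1/2$. So for large $k$, either $\operatorname{bar}\lambda_k=\xi$ or $\lambda_k$ is balanced. We may assume the latter, and put $y_k=\operatorname{bar}\lambda_k$.

Pairing the barycenter equation with $\nabla b_\xi$ gives
$$\sum_{\eta\ne\xi}\lambda_k(\eta)\bigl(1+\cos\angle_{y_k}(\xi,\eta)\bigr)=1-2\lambda_k(\xi)\longrightarrow0.$$
Thus $\angle_{y_k}(\xi,\eta)\to\pi$ for each fixed $\eta\in\Pi\setminus\{\xi\}$. Moving $y_k$ to $o$ by isometries shows that the distance from $y_k$ to the geodesic $(\xi\eta)$ tends to zero. Apply this to two different points $\eta$. The two geodesics approach each other only at their common end $\xi$, so $b_\xi(y_k)\to-\infty$. This proves continuity.

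For $y\in\widehat{\mathbb H}$ and $t\in[0,\infty]$, let $r_t(y)$ be the point of $[o,y]$ at distance $\min(t,\operatorname{dist}(o,y))$ from $o$. This is a contraction, provided it is continuous at the points $(\xi,\infty)$; continuity elsewhere is clear. Let $y_k\to\xi$ and $t_k\to\infty$. Then $b_\xi(y_k)\to-\infty$, and $b_\xi(r_T(y_k))\to-T$ for each fixed $T$. By convexity, $\limsup b_\xi(r_{t_k}(y_k))\le-T$ for every $T$, as required. ∎

## 3. A closed form on the space of measures

Assume that $N$ is oriented and $Y^\circ\subset N$ satisfies condition 1. Put $\Gamma=\pi_1N$.

The components $C_v$ of the preimage of $Y^\circ$ in $\widetilde N$ are called *chambers*. Each is a symmetric space $\mathbb H_v$ with horoballs removed. Its stabilizer $G_v$ acts on $\mathbb H_v$ faithfully as a lattice, with parabolic set $\Pi_v$. The boundary components of chambers are called *walls*. Let $E$ be the countable set of all walls.

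Every wall separates $\widetilde N$. Hence each component of $\widetilde N\setminus\operatorname{int}C_v$ contains exactly one wall of $C_v$. Define a surjection
$$p_v\colon E\to\Pi_v$$
by sending $e$ to the center of the wall of $C_v$ lying in the same component as $e$.

Let $\mathcal P\subset\ell^1(E)$ be the convex set of probability measures that charge every wall. For $\mu\in\mathcal P$, put
$$\operatorname{bar}_v\mu=\operatorname{bar}\bigl((p_v)_*\mu\bigr)\in\widehat{\mathbb H}_v.$$
Call $v$ *central* for $\mu$ if $(p_v)_*\mu$ is balanced. All these constructions are $\Gamma$-equivariant.

**Lemma 3.** *Each $\mu\in\mathcal P$ has at most one central chamber. It has a neighborhood in which only finitely many central chambers occur.*

*Proof.* Let $v\ne w$. Let $D_v$ be the component of $\widetilde N\setminus\operatorname{int}C_v$ containing $C_w$, and define $D_w$ symmetrically. The union of $C_v$ and its other complementary components is connected and misses $C_w$, so it lies in $D_w$. Thus every wall lies in $D_v$ or $D_w$. The walls in one of them, say $D_v$, have total mass at least $1/2$. Since $p_v$ is constant on these walls, $v$ is not central.

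Next choose a finite set $E_0\subset E$ with $\mu(E_0)>1/2$. This inequality persists near $\mu$. A compact connected set meeting every wall of $E_0$ meets only finitely many chambers. For any other chamber, $p_v$ is constant on $E_0$. ∎

A *family* on a manifold $Q$, possibly with corners, is a smooth map $\mu\colon Q\to\ell^1(E)$ with values in $\mathcal P$. Fix $\varphi\in C_c^\infty(Y)$ with $0\le\varphi\le1$, and lift it to each $\mathbb H_v$. Define
$$\Omega_\varphi(\mu)=\sum_v(\operatorname{bar}_v\circ\mu)^*(\varphi\,d\mathrm{vol}),$$
where the term indexed by $v$ is zero wherever $v$ is not central.

Where $v$ is central, $\operatorname{bar}_v\circ\mu$ is smooth by the implicit function theorem. Near any other point the term vanishes, by Lemma 2 and compactness of the support of $\varphi$ in $Y$. The sum is locally finite by Lemma 3. Thus $\Omega_\varphi(\mu)$ is a smooth closed $n$-form on $Q$. It commutes with pullback and is unchanged when $\mu$ is translated by an element of $\Gamma$.

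**Lemma 4.** *Let $M$ be oriented, let $f\colon M\to N$ induce $\rho\colon\pi_1M\to\Gamma$, and let $\mu$ be a $\rho$-equivariant family on $\widetilde M$. Then*
$$\int_M\Omega_\varphi(\mu)=\deg f\int_Y\varphi.$$

*Proof.* Linear interpolation and Stokes' theorem show that the integral is independent of $\mu$. We may take $f$ smooth and pull back a family from $\widetilde N$. So it suffices to treat one $\Gamma$-equivariant family on $\widetilde N$, with $f=\mathrm{id}$.

The walls cut $\widetilde N$ into closed regions, among which are the chambers. Choose the family so that, for $y$ in any region $Z$, the measure $\mu_y$ gives mass greater than $1/2$ to the walls of $Z$. Locally this is achieved by a constant measure giving mass greater than $1/2$ to one suitable wall. The condition is convex, so an invariant partition of unity gives a global family.

If $Z\ne C_v$, then $p_v$ is constant on the walls of $Z$. Hence $v$ can be central only at points of $\operatorname{int}C_v$. Moreover, the continuous $G_v$-equivariant map
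$$\operatorname{bar}_v\circ\mu\colon C_v\to\widehat{\mathbb H}_v$$
sends each wall of $C_v$ to its center.

The standard map that stretches a boundary collar over each cusp has the same boundary values. The group $G_v$ acts freely on $C_v$, and $\widehat{\mathbb H}_v$ is contractible. Extending cell by cell, we see that the two maps are equivariantly homotopic relative to $\partial C_v$.

Let $Y_j=\mathbb H_v/G_v$. It follows that the induced map from $Y_j^\circ$ to the end compactification of $Y_j$ has degree one over $Y_j$. Therefore $\int_{Y_j^\circ}\Omega_\varphi(\mu)=\int_{Y_j}\varphi$. Now sum over $j$. ∎

## 4. Volume estimates

The *Fisher form* of a family is
$$\mathcal I_\mu=\sum_{e\in E}\frac{(d\mu(e))^2}{\mu(e)}.$$
It is a finite quadratic form for all the families estimated below. Applying Cauchy–Schwarz for each $e$ gives two rules for mixtures:
$$\mu=\int w_z\,\nu_z\,dz\quad\Longrightarrow\quad\mathcal I_\mu\le\int\frac{(dw_z)^2}{w_z}\,dz,\tag{3}$$
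$$\mu=\sum_i a_i^2\mu^i\quad\Longrightarrow\quad\mathcal I_\mu\le4\sum_i da_i^2+\sum_i a_i^2\,\mathcal I_{\mu^i}.\tag{4}$$
In (3), the measures $\nu_z\in\mathcal P$ are fixed and only the probability density $w$ varies. In (4), the sum is finite, $\sum a_i^2=1$, and the $\mu^i$ are families. The cross terms vanish because $\sum_e d\mu^i(e)=0$.

Suppose $Q$ is a Riemannian $n$-manifold and $v$ is central at a given point. Differentiating the barycenter equation for $F=\operatorname{bar}_v\circ\mu$ gives
$$K\,dF(a)=-\sum_e d\mu(e)(a)\,\nabla b_{p_v(e)}.$$
Hence $\langle K\,dF(a),a'\rangle^2\le\mathcal I_\mu(a)\langle Ha',a'\rangle$ for all tangent vectors $a,a'$. Taking determinants and using (2),
$$|\operatorname{Jac}F|\le\frac{(\det H)^{1/2}}{\det K}(\det\mathcal I_\mu)^{1/2}\le n^{n/2}(\det\mathcal I_\mu)^{1/2}.\tag{5}$$
Since at most one chamber is central,
$$|\Omega_\varphi(\mu)|\le n^{n/2}(\det\mathcal I_\mu)^{1/2}\,d\mathrm{vol}_Q.\tag{6}$$

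The next lemma adapts the Gromov–Thurston straightening argument.

**Lemma 5.** *In the setting of Theorem B, let $\mu^k$ be $\rho$-equivariant families on $\widetilde M$. Suppose their Fisher forms, restricted to $T\partial W$, tend uniformly to zero. Then $\int_W\Omega_\varphi(\mu^k)\to0$.*

*Proof.* Fix a smooth real relative fundamental cycle $c$ of $W$. For each simplex $\sigma$ of $c$, and each of its faces, choose a lift $\tilde\sigma$ with vertices $x_i$. On the product of the simplex with $[0,1]$, consider the family
$$(t,\tau)\longmapsto(1-\tau)\mu^k_{\tilde\sigma(t)}+\tau\sum_i t_i\,\mu^k_{x_i}.$$
The resulting forms are independent of the lifts and compatible with faces. By Stokes' theorem, $\int_W\Omega_\varphi(\mu^k)$ is, up to signs, a sum of two kinds of terms:

* integrals over $\Delta^n\times\{1\}$, weighted by the coefficients of $c$;
* integrals over $\Delta^{n-1}\times[0,1]$, weighted by the coefficients of $\partial c$.

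Substitute $t_i=a_i^2$ and $\tau=\sin^2\theta$, where $a$ lies in the positive part of a unit sphere. By (4), the Fisher form is at most $4|da|^2$ in the first case. In the second it is at most
$$4(d\theta^2+|da|^2)+\sigma^*\mathcal I_{\mu^k}.$$
The last term tends uniformly to zero, because $\partial c$ is a fixed finite chain in $\partial W$. By (6),
$$\limsup_k\Bigl|\int_W\Omega_\varphi(\mu^k)\Bigr|\le C_n(\|c\|_1+\|\partial c\|_1)\le(n+2)C_n\|c\|_1,$$
where $C_n$ depends only on $n$. Condition 2 allows $\|c\|_1$ to be arbitrarily small. ∎

## 5. Proof of Theorem B

Orient $M$ so that $d=\deg f\ge0$.

### The inequality

Write a component of $X$ as $\mathbb H/\Lambda$, and again denote by $\rho\colon\Lambda\to\Gamma$ the induced homomorphism. Using a fundamental domain, choose a measurable $\rho$-equivariant map $z\mapsto\nu_z$ from $\mathbb H$ to $\mathcal P$. For $s>1$, set
$$w^s(x,z)=c_s\bigl(\cosh\operatorname{dist}(x,z)\bigr)^{-s},\qquad \mu_x^s=\int_{\mathbb H}w^s(x,z)\,\nu_z\,dz.$$
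Here $c_s$ makes $w^s(x,\cdot)$ a probability density. It is independent of $x$ by homogeneity. Spheres of radius $r$ have area asymptotic to a constant times $e^r$, so $c_s\to0$ as $s\downarrow1$.

Each derivative of $w^s$ in $x$ is bounded by a constant times $w^s$. Thus $\mu^s$ is a smooth equivariant family. The vector
$$u_x(z)=\nabla_x\log\cosh\operatorname{dist}(x,z)$$
has length at most one, and its distribution under $w^s(x,z)\,dz$ is rotationally symmetric. By (3),
$$\mathcal I_{\mu^s}\le\frac{s^2}{n}\,g_{\mathbb H}.\tag{7}$$

Do this on every component of $X$. On the open subset where a central chamber exists, the barycenter defines a smooth map $F_s$ to $Y$. Let $J_s$ be its signed Jacobian. Outside that subset, put $J_s=0$ and $\varphi(F_s)=0$. By (5) and (7), $|J_s|\le s^n$.

Identify $X^\circ\subset M$ with $X^R$ by stretching collars along geodesics. Extend the resulting family equivariantly over $\widetilde M$ by a partition of unity. The metrics on the cusp sections tend to zero as $R\to\infty$. By (7) and Lemma 5, the integral over $W$ tends to zero. Lemma 4 therefore gives
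$$d\int_Y\varphi=\int_X\varphi(F_s)\,J_s.\tag{8}$$
Letting $\varphi$ increase to $1$, we obtain
$$d\operatorname{Vol}(Y)=\int_XJ_s\le s^n\operatorname{Vol}(X).\tag{9}$$
The inequality follows as $s\downarrow1$.

### The equality case

Assume $\operatorname{Vol}(X)=d\operatorname{Vol}(Y)$. By (9), the nonnegative functions $s^n-J_s$ have integrals tending to zero. Choose $s_k\downarrow1$ such that $J_k:=J_{s_k}\to1$ in $L^1$ and almost everywhere. Write $F_k=F_{s_k}$.

**Proposition 6.** *For each component $X_i=\mathbb H/\Lambda$, there are a chamber $v$ and an orientation-preserving isometry $\Phi\colon\mathbb H\to\mathbb H_v$ such that*
$$\rho(\Lambda)\subset G_v,\qquad\Phi\gamma=\rho(\gamma)\Phi\quad(\gamma\in\Lambda).$$
*A subsequence of $F_k$ converges pointwise on $X_i$ to the induced Riemannian covering $X_i\to\mathbb H_v/G_v$.*

*Proof.* **Step 1: normalization.** Choose $\varphi$ with $d\int_Y(1-\varphi)<\frac12\operatorname{Vol}(X_i)$. By (8), (9) and $L^1$ convergence,
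$$\int_X\bigl(1-\varphi(F_k)\bigr)\longrightarrow d\int_Y(1-\varphi).$$
So for large $k$, the function $\varphi(F_k)$ is positive on at least half of the volume of $X_i$. The points where it is positive for infinitely many $k$ have positive measure. Choose such a point at which $J_k\to1$, and lift it to $x_0\in\mathbb H$.

The support of $\varphi$ is compact. After passing to a subsequence, we can therefore find $g_k\in\Gamma$ and a fixed chamber $v$ with the following properties. For the translated family $\mu^k=g_k\mu^{s_k}$, the chamber $v$ is central at $x_0$, and $\operatorname{bar}_v\mu^k_{x_0}$ converges in $\mathbb H_v$.

Put $\Phi_k=\operatorname{bar}_v\circ\mu^k$ and $\rho_k=g_k\rho g_k^{-1}$.

**Step 2: limit measures.** Let $\overline{\mathbb H}=\mathbb H\cup\partial\mathbb H$ be the visual compactification. On the compact space $\overline{\mathbb H}\times\partial\mathbb H_v$, define probability measures
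$$dm_x^k(z,\eta)=w^{s_k}(x,z)\,dz\;d\bigl((p_v)_*g_k\nu_z\bigr)(\eta).$$
Their second marginals are $(p_v)_*\mu_x^k$. Pass to a subsequence such that $m^k_{x_0}\to m_{x_0}$ weakly.

The function
$$\beta_x(z)=\log\cosh\operatorname{dist}(x,z)-\log\cosh\operatorname{dist}(x_0,z)$$
extends continuously to $\theta\in\partial\mathbb H$, with value $b_\theta(x)-b_\theta(x_0)$. Likewise $u_x$ extends, with value $\nabla b_\theta(x)$. Consequently, for every $x$,
$$m_x^k=e^{-s_k\beta_x}m^k_{x_0}\longrightarrow m_x:=e^{-\beta_x}m_{x_0}.\tag{10}$$
Since $c_{s_k}\to0$, the measure $m_x$ is carried by $\partial\mathbb H\times\partial\mathbb H_v$. By rotational symmetry, $\nabla b_\theta(x)$ is uniformly distributed on the unit sphere under $m_x$.

**Step 3: rigidity at a point.** Suppose that $J_k(x)\to1$ and $\Phi_k(x)\to y\in\mathbb H_v$. Differentiating the barycenter equation gives
$$K_k\,d\Phi_k=s_kA_k,\qquad A_k(a)=\int\langle u_x(z),a\rangle\,\nabla b_\eta(\Phi_k(x))\,dm_x^k.$$
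The tensors $H_k,K_k,A_k$ converge to the corresponding tensors $H,K,A$ formed from $m_x$ at $y$. We claim that $K=\mathrm{Id}/n$, that $L=nA$ is an orientation-preserving linear isometry, and that
$$\nabla b_\eta(y)=L\nabla b_\theta(x)\quad\text{for $m_x$-almost every }(\theta,\eta).\tag{11}$$

First, $K$ is invertible. Otherwise, by (1), the largest eigenvalue of $H_k$ would be $1-\delta_k$ with $0<\delta_k\to0$. The other eigenvalues sum to $\delta_k$, so
$$\det H_k\le\Bigl(\frac{\delta_k}{n-1}\Bigr)^{n-1},\qquad\det K_k\ge h^{-n}\delta_k(1-\delta_k).$$
Then (5) and (7) give
$$J_k(x)\le\frac{s_k^n\,h^n\,\delta_k^{(n-3)/2}}{n^{n/2}(n-1)^{(n-1)/2}(1-\delta_k)}.$$
For $n\ge4$ the right side tends to zero. For $n=3$ we have $h=2$, and it tends to $4/3^{3/2}<1$. Both cases contradict $J_k(x)\to1$.

Thus $\det A=\det K>0$. Cauchy–Schwarz gives
$$\langle Aa,a'\rangle^2\le\tfrac1n|a|^2\langle Ha',a'\rangle.$$
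Hence $H$ is invertible and $T=\sqrt n\,H^{-1/2}A$ has operator norm at most one. By (2), $\det T\ge1$. So $T$ is a linear isometry, and
$$\int\bigl|H^{-1/2}\nabla b_\eta(y)-\sqrt n\,T\nabla b_\theta(x)\bigr|^2dm_x=2n-2\operatorname{tr}(T^*T)=0.$$
This proves (11). In particular, $L$ sends almost every unit vector to a unit vector, so it is an isometry. It preserves orientation because $\det A>0$. Finally, $\det K=\det A=n^{-n}$ and $\operatorname{tr}K=1$ imply $K=\mathrm{Id}/n$.

**Step 4: the limit is an isometry.** Step 3 applies at $x_0$. By (11), the second marginal of $m_{x_0}$ is a visual measure, so it has no atoms. By (10), the second marginal $\lambda_x$ of every $m_x$ has no atoms.

Lemma 1 now shows that, for each $x\in\mathbb H$, the chamber $v$ is central for $\mu_x^k$ when $k$ is large, and
$$\Phi_k(x)\longrightarrow\Phi_\infty(x):=\operatorname{bar}\lambda_x.$$
The point $y=\Phi_\infty(x)$ solves
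$$\int e^{-\beta_x(\theta)}\nabla b_\eta(y)\,dm_{x_0}=0.$$
By the implicit function theorem, $\Phi_\infty$ is smooth and $d\Phi_\infty=K^{-1}A$.

Step 3 now applies at almost every $x$. Thus $d\Phi_\infty$ is an orientation-preserving linear isometry almost everywhere, and everywhere by continuity. Both spaces are complete and simply connected, so $\Phi_\infty$ is an isometry.

**Step 5: equivariance.** Fix $\gamma\in\Lambda$. For large $k$, the measure
$$\mu^k_{\gamma x_0}=\rho_k(\gamma)\mu^k_{x_0}$$
has both $v$ and $\rho_k(\gamma)v$ as central chambers. Lemma 3 gives $\rho_k(\gamma)\in G_v$.

It follows that $\Phi_k(\gamma x)=\rho_k(\gamma)\Phi_k(x)$ for every $x$. Hence $\rho_k(\gamma)\to\Phi_\infty\gamma\Phi_\infty^{-1}$ in $\operatorname{Isom}(\mathbb H_v)$. Since $G_v$ is discrete, equality holds for large $k$. Since $\Lambda$ is finitely generated, one $k$ works for all $\gamma$.

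The chamber $g_k^{-1}v$ and the isometry $g_k^{-1}\Phi_\infty$ have the required properties. Translating by elements of $\Gamma$ does not change the induced maps to $Y$, so the convergence statement follows from Step 4. ∎

Apply Proposition 6 to the components of $X$ in turn. Along a subsequence, $F_k$ converges pointwise to a map $q\colon X\to Y$ that is a Riemannian covering on each component. Dominated convergence in (8) gives
$$d\int_Y\varphi=\int_X\varphi\circ q$$
for every $\varphi$. Thus $q$ has exactly $d$ sheets over each component of $Y$.

Stretching collars identifies $X^\circ$ with $q^{-1}(Y^\circ)$. On each component, the resulting covering $X^\circ\to Y^\circ$ induces the same homomorphism to $\Gamma$ as $f$, up to conjugacy. If $N$ is aspherical, it is therefore homotopic to $f|_{X^\circ}$, and the homotopy extends over $M$.

Conversely, a $d$-sheeted covering $X^\circ\to Y^\circ$ gives $\operatorname{Vol}(X)=d\operatorname{Vol}(Y)$ by Mostow–Prasad rigidity. This proves Theorem B. ∎

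## 6. Proof of Theorem A

First let $M,N$ be oriented, with $\deg f\ge0$. The components of $W$ are products $S\times[0,1]$ with $\pi_1S$ virtually nilpotent. We have $\|S\|=0$ by [G], so subdividing prisms gives $\|W,\partial W\|=0$. Theorem B gives the inequality.

Applied to the identity map, the inequality shows that $V$ does not depend on the decomposition. Decompositions lift to finite covers, so coverings give equality.

Now assume equality. We assemble the isometries of Proposition 6 into a smooth covering. The final interpolation follows the idea of [NP1].

**The maps on chambers.** For each chamber $u$ of $\widetilde M$, with stabilizer $\Lambda_u$, we have a chamber $v(u)$ of $\widetilde N$ and an orientation-preserving isometry
$$\Phi_u\colon\mathbb H_u\to\mathbb H_{v(u)}$$
intertwining $\rho|_{\Lambda_u}$.

These data are unique. The lattice $\rho(\Lambda_u)$ stabilizes no wall of $C_{v(u)}$, so it stabilizes no other chamber. Also, a lattice has trivial centralizer in the isometry group. Uniqueness gives
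$$\Phi_{\gamma u}\,\gamma=\rho(\gamma)\,\Phi_u\qquad(\gamma\in\pi_1M).\tag{12}$$
Changing the depths of the truncations changes neither $M$ nor the affineness of its gluings. We may therefore assume $\Phi_u(C_u)=C_{v(u)}$.

**Adjacent chambers go to adjacent chambers.** Call the lifts of the collars *slabs*. Chambers and slabs are the vertices and edges of the Bass–Serre tree.

A nontrivial element of $\Gamma$ stabilizes at most one slab. Otherwise it would fix a path in the tree, and so preserve two disjoint horoballs in some $\mathbb H_v$. It would then fix their common perpendicular pointwise, whereas $G_v$ acts freely.

Let $e\times[0,1]$ be a slab of $\widetilde M$ between chambers $u_0$ and $u_1$, with stabilizer $P$. Each $\Phi_{u_i}$ sends $e\times\{i\}$ to an end of a slab stabilized by the nontrivial group $\rho(P)$. This must be the same slab $e'\times[0,1]$ for $i=0,1$. We obtain two $\rho|_P$-equivariant affine diffeomorphisms
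$$a_0,a_1\colon e\to e'.$$

Identify $e$ with its nilpotent group $\mathcal N$. By Auslander's Bieberbach theorem, the left translations in $P$ form a finite-index subgroup $P_0$, which is a lattice in $\mathcal N$. The maps $a_0,a_1$ induce homotopic diffeomorphisms between the closed orientable aspherical manifolds $e/P_0$ and $e'/\rho(P_0)$. So they have the same effect on orientation.

The two ends of a slab have opposite boundary orientations, and both $\Phi_{u_i}$ preserve orientation. Hence they land in different ends of $e'\times[0,1]$. Label these ends so that $e\times\{i\}$ goes to $e'\times\{i\}$.

**Extension over slabs.** The affine map $\alpha=a_0^{-1}a_1$ commutes with $P$. Write $\alpha(z)=g\,\psi(z)$, with $g\in\mathcal N$ and $\psi\in\operatorname{Aut}\mathcal N$. Commutation with $P_0$ gives $\psi(p)=g^{-1}pg$ for $p\in P_0$. By Malcev's theorem, an automorphism of $\mathcal N$ is determined by its restriction to a lattice. Therefore $\alpha(z)=zg$.

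An element $z\mapsto g'\psi'(z)$ of $P$ commutes with this right translation exactly when $\psi'(g)=g$. It then commutes with right translation by every $g^t=\exp(t\log g)$.

Choose a smooth function $\kappa\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. The formula
$$(z,t)\longmapsto\bigl(a_0(zg^{\kappa(t)}),\,t\bigr)$$
defines a $\rho|_P$-equivariant diffeomorphism of slabs. In geodesic collar coordinates, $\Phi_{u_i}$ is $a_i\times\mathrm{id}$, so the maps fit together smoothly.

Do this for one slab in each orbit and extend equivariantly, using (12). We obtain a $\rho$-equivariant local diffeomorphism $\widetilde M\to\widetilde N$. It descends to a local diffeomorphism of closed manifolds, which is a smooth covering. This covering induces $\rho$, so it is homotopic to $f$.

**The nonorientable case.** Passing to orientation covers doubles both values of $V$. This proves the inequality, and equality for coverings. If equality holds, we obtain the isometries $\Phi_u$ from the orientation covers. The orientation subgroup of $\pi_1M$ is normal, so their uniqueness again gives (12) for all $\gamma\in\pi_1M$. The rest of the construction is unchanged. ∎

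## 7. Proof of Theorem C

**Lower bound.** Fix $s>\operatorname{ent}(g)$ and $\varepsilon>0$. Mollify the distance from a base point of $\widetilde M$ at a small fixed scale. This gives a smooth function $r$, within bounded distance of the original one, with $|dr|\le1+\varepsilon$ and with bounded derivatives of every positive order.

Fix $\nu\in\mathcal P$ and define an equivariant family by
$$\mu_x=\sum_{\gamma\in\pi_1M}t_\gamma(x)\,\rho(\gamma)\nu,\qquad t_\gamma(x)=\frac{e^{-sr(\gamma^{-1}x)}}{\sum_{\gamma'}e^{-sr(\gamma'^{-1}x)}}.$$
By (3), $\mathcal I_\mu$ is at most the covariance of the covectors $s\,d(r\circ\gamma^{-1})$ with respect to the weights $t_\gamma$. Hence $\operatorname{tr}\mathcal I_\mu\le s^2(1+\varepsilon)^2$. Lemma 4, (6) and the arithmetic–geometric mean inequality give
$$|\deg f|\int_Y\varphi\le s^n(1+\varepsilon)^n\operatorname{Vol}(M,g).$$
Let $\varphi\uparrow1$, $\varepsilon\downarrow0$ and $s\downarrow\operatorname{ent}(g)$. This proves the first assertion. For cusp-decomposable $N$ it gives the lower bound $V(N)$, after passing to the orientation cover if necessary.

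**Upper bound.** Let $N$ be cusp-decomposable, and fix $s>1$. Below, $C$ denotes constants independent of the large parameter $R$.

Use $Y^R$ as the union of pieces, and fix a reference metric on each gluing section $S$. The metrics $g_\pm$ induced on $S$ from its two sides satisfy
$$C^{-1}e^{-R}|\cdot|_S\le|\cdot|_{g_\pm}\le Ce^{-R/h}|\cdot|_S.$$
Join the two sides by a neck $S\times[-R^2-1,R^2+1]$ with metric $dt^2+g_t$. Here $g_t=g_\pm$ for $\pm t\ge1$, and $g_t$ is a convex interpolation in between. The resulting continuous metric $g_R$ on $N$ has volume $V(N)+o(1)$. We show that $\operatorname{ent}(g_R)\le s$ for large $R$.

Fix base points in each component of $Y^\circ$ and in each $S$. Cut a rectifiable loop based in $Y^\circ$ when it first reaches $|t|=1$ in a neck, then when it next reaches $Y^R$, and so on. This writes the loop as
$$\alpha_0\beta_1\alpha_1\cdots\beta_k\alpha_k.$$
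Each $\beta_i$ lies in one neck and has length at least $R^2$. Each $\alpha_i$ lies in a component of $Y^R$ with product collars attached. That region retracts onto the component without increasing lengths.

At each cutting point, choose a shortest path from its projection in $S$ to the base point of $S$. Use this path to close up both adjacent segments. For the $\alpha_i$, also use fixed paths of length at most $R+C$ to the base point of the piece. The homotopy class of the loop is then determined by the following data.

* For each $\alpha_i$: a component $Y_j$ and an element $\gamma_i\in\pi_1Y_j$. Its displacement of the base point in the symmetric space satisfies $|\gamma_i|\le\ell(\alpha_i)+2R+C$.
* For each $\beta_i$: a neck, its entry and exit sides, and an element $p_i\in\pi_1S$. Its word length satisfies $|p_i|\le Ce^R\ell(\beta_i)$.

In particular, $\ell(\beta_i)\ge R^2/2+e^{-R}|p_i|/C$. Applying this to a shortest loop in each class, we see that the Poincaré series of $(N,g_R)$ at $s$ is at most $\sum_{k\ge0}a^{k+1}b^k$, where
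$$a=\sum_j\sum_{\gamma\in\pi_1Y_j}e^{-s(|\gamma|-2R-C)},\qquad b=4e^{-sR^2/2}\sum_S\sum_{p\in\pi_1S}e^{-se^{-R}|p|/C}.$$

The symmetric spaces have entropy $1<s$, so $a=O(e^{2sR})$. The groups $\pi_1S$ have polynomial growth, so $b=O(e^{-sR^2/2+mR})$ for some fixed $m$. Thus $ab<1$ for large $R$. The series converges, and $\operatorname{ent}(g_R)\le s$.

Uniform approximation of $g_R$ by smooth metrics changes volume and entropy arbitrarily little. Letting $R\to\infty$ and then $s\downarrow1$ completes the proof. ∎
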